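\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CU}{\mathcal{C}_U}

\begin{document}

\title[T-duals for torus bundles with monodromy]{An elementary existence proof
for T-duals of torus bundles with monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia determined which graded gerbes on an affine torus bundle admit a
topological T-dual. We give a short proof of his theorem in its full generality.
Averaging over the fibers makes a cocycle for the gerbe affine on each fiber.
Subtracting one explicit coboundary then produces both the dual gerbe and the
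duality isomorphism. No spectral sequences, classifying spaces or stacks are used.
\end{abstract}

\maketitle

\section{Introduction}

T-duality comes from string theory, where it relates two torus bundles over the
same base, each carrying a gerbe. Its global topology was first studied for
principal bundles \cite{bem},\cite{bhm}, and in that case Bunke, Rumpf and Schick
\cite{brs} found exactly when a dual exists. Baraglia \cite{bar} extended the
theory to graded gerbes and to affine torus bundles, which may have any monodromy.
His existence theorem reads as follows, with $\CU$ the sheaf of continuous
${\rm U}(1)$-valued functions.

\begin{theorem}[\cite{bar}]\label{main}
Let $\pi:X\to M$ be an affine torus bundle over a paracompact Hausdorff space, and
let $\G$ be a graded gerbe on $X$ with class
$(\xi,h)\in H^1(X,\Z_2)\times H^2(X,\CU)$. The pair $(X,\G)$ has a T-dual if and
only if
\begin{itemize}
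\item $h$ is in the image of $\pi^*:H^2(M,\pi_*\CU)\to H^2(X,\CU)$, and
\item $\xi$ is in the image of $\pi^*:H^1(M,\Z_2)\to H^1(X,\Z_2)$.
\end{itemize}
\end{theorem}

In \cite{bar} spaces are also assumed locally contractible and hereditarily
paracompact. We will not need this.

The purpose of this paper is to prove Theorem \ref{main} directly. The condition
on $h$ provides a \v{C}ech cocycle $g$ on a cover pulled back from $M$, and by
averaging we may take $g$ to be affine on each fiber. Its slope $\hat c$ defines a
torus bundle $\hat X$ on which $\hat c$ becomes a coboundary $\delta\lambda$. If
$\phi$ is a cochain of affine functions with slope $\lambda$, then
\[
\hat g=g-\delta\phi
\]
has slope zero. It is therefore constant along the fibers of $X$ and defines a
gerbe on $\hat X$. This is the dual gerbe, and $\phi$ is the duality isomorphism.

For comparison, the proof in \cite{bar} first shows that the two twisted Chern
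classes have zero cup product. It then obtains a candidate for the dual gerbe from
an exact sequence, and corrects the candidate by a class from the base. This
requires a formula for a Leray-Serre differential, a comparison of two Leray
spectral sequences proved in a separate paper, and a \v{C}ech description of a
Leray differential proved in an appendix. None of these steps or inputs occurs
below. For principal bundles over CW complexes, Dove and Schick \cite{ds}
simplified the classifying space argument of \cite{brs}. They use Thom classes on
a fiberwise join, the Leray-Serre spectral sequence, and a reduction to circle
bundles over a $2$-skeleton.

The closest earlier construction is that of Daenzer \cite[Section 5]{dae}, who
dualizes affine bundles using Pontryagin duality for Picard stacks (compare
\cite{bsst}). He assumes a presentation of the gerbe that amounts to a fiberwise
affine cocycle, and asserts without proof that T-dualizable gerbes on principal
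bundles have one. Such cocycles, and the use of a partition of unity to write
their slope as a coboundary, are thus already in his work. Bunke and Nikolaus
\cite{bn} also construct duals, for principal bundles, by first reducing the
coefficient sheaf of the gerbe. Cocycle formulas for the two sides of a duality
described by a principal $2$-bundle appear in \cite{nw}, and in \cite{ks} for
affine bundles. Our contribution is to reach an affine cocycle from the hypothesis
of Theorem \ref{main} by averaging, and to finish with the subtraction above. For
necessity we pull back along sections of $\hat X$. This idea is used over
$1$-dimensional complexes in \cite{ds}, following Schneider \cite{sch}; we apply
it to local sections over a general base.

Section \ref{prelim} fixes notation and recalls the basic facts about gerbes.
Section \ref{defn} gives the definition of T-duality and Section \ref{proof}
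contains the proof.

\section{Preliminaries}\label{prelim}

\subsection{Affine torus bundles}

We write $\T=\R/\Z$ additively and identify it with ${\rm U}(1)$ by
$e(t)=\exp(2\pi\sqrt{-1}\,t)$. An \emph{affine torus bundle} $\pi:X\to M$ of rank
$n$ has fiber $\T^n$ and structure group ${\rm GL}(n,\Z)\ltimes\T^n$. The linear
parts of its transition functions define a vector bundle $V\to M$ containing a
bundle of lattices $\Lambda$, with duals $\Lambda^*\subset V^*$. The fiber
$T_m=\pi^{-1}(m)$ is a torsor for $V_m/\Lambda_m$, so it carries a Haar
probability measure. A function $f:T_m\to\T$ is \emph{affine} with \emph{slope}
$\lambda\in\Lambda_m^*$ if
\[
f(x)-f(x')=\langle\lambda,x-x'\rangle\qquad\text{for all }x,x'\in T_m.
\]
The slope is additive in $f$, and it vanishes exactly when $f$ is constant.

For an open cover $\{U_i\}$ of $M$ put $U_{ij}=U_i\cap U_j$, $X_i=\pi^{-1}(U_i)$,
$X_{ij}=\pi^{-1}(U_{ij})$ and so on. The base $M$ and all torus bundles over it
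are paracompact Hausdorff, so their sheaf cohomology is \v{C}ech cohomology
\cite[II.5.10]{god}. The condition on $h$ in Theorem \ref{main} therefore says
that, for some open cover of $M$, the class $h$ is represented by a cocycle of
continuous functions $X_{ijk}\to\T$.

We use alternating \v{C}ech cochains, which vanish when an index is repeated. Let
$\{\rho_l\}$ be a partition of unity subordinate to $\{U_l\}$. If $r$ is a
$2$-cocycle of real functions on the $X_{ijk}$, or of sections of $V^*$ on the
$U_{ijk}$, then
\begin{equation}\label{pou}
r=\delta b,\qquad\text{where}\quad b_{ij}=\sum_l\rho_l\,r_{lij}.
\end{equation}

\subsection{Graded gerbes}

Gerbes are bundle gerbes \cite{mur},\cite{ms}, and isomorphisms are stable
isomorphisms. Thus a gerbe on a space $N$ consists of a \emph{quasi-cover}
$Y\to N$ (a map with local sections through which every point of $N$ is covered),
a Hermitian line bundle $L$ on $Y^{[2]}=Y\times_NY$, and an associative product
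$L_{y_0,y_1}\otimes L_{y_1,y_2}\to L_{y_0,y_2}$. In a \emph{graded} gerbe $L$ is
$\Z_2$-graded and the product has degree $0$.

For $N$ paracompact Hausdorff, gerbes are classified by $H^2(N,\CU)$ and graded
gerbes by $H^1(N,\Z_2)\times H^2(N,\CU)$. Tensor product makes the latter set a
group, in which $(0,h)(\xi,0)=(\xi,h)$ \cite{fht}. Two isomorphisms between the
same (graded) gerbes differ by a (graded) line bundle on $N$.

A \emph{$d$-cochain} on $Y$ is a continuous function $Y^{[d+1]}\to\T$, and
$\delta$ is the usual alternating sum over omitted arguments. A $2$-cocycle $g$
defines a trivially graded gerbe $\G(g)$, with trivial line bundle and with
product given by $e(g)$. When $Y$ comes from an open cover, its class is
$(0,[g])$. We use three standard facts.

\begin{itemize}
\item[(G1)] If $g-g'=\delta\phi$, multiplication by $e(\phi)$ is an isomorphism
$\G(g)\to\G(g')$. If $g=g'=0$, this automorphism of the trivial gerbe corresponds
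to the line bundle obtained from $Y\times\mathbb{C}$ by identifying $(y_0,z)$ with
$(y_1,e(\phi(y_0,y_1))z)$. (The opposite convention gives the dual line bundle,
which makes no difference below.)

\item[(G2)] Pulling back along a map $r:Y'\to Y$ over $N$ between quasi-covers
changes a gerbe only by a canonical isomorphism. It is given by the line bundle
$L_{r(y'),y}$ on $Y\times_NY'$, and so is compatible with the isomorphisms in (G1)
and with change of base.

\item[(G3)] Suppose an ungraded gerbe has trivializations $\tau_i$ on the members
of an open cover, and let $L_{ij}$ be the line bundle by which $\tau_i$ and
$\tau_j$ differ. The $L_{ij}$ form a gerbe on this cover, and the $\tau_i$
identify it with the given one. In particular, if all $L_{ij}$ are trivial, the
class of the gerbe is represented by a \v{C}ech cocycle on this cover.
\end{itemize}

\section{T-duals of affine torus bundles}

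\subsection{Definition}\label{defn}

Let $\pi:X\to M$ and $\hat\pi:\hat X\to M$ be affine torus bundles of rank $n$,
with fibers $T_m$ and $\hat T_m$. Let $p,\hat p,q$ be the projections of
$C=X\times_M\hat X$ to $X,\hat X,M$. Let $L(V)$ be the lifting gerbe of $V$, which
obstructs a ${\rm Spin}^c$-structure. All we use about $L(V)$ is that it is a
graded gerbe on $M$.

\begin{definition}[\cite{bar}]
Let $\G,\hat\G$ be graded gerbes on $X,\hat X$. Then $(\hat X,\hat\G)$ is a
\emph{T-dual} of $(X,\G)$ if:
\begin{itemize}
\item[(T1)] $\G$ and $\hat\G$ are trivial on every fiber;
\item[(T2)] there is an isomorphism $\gamma:p^*\G\to\hat p^*\hat\G\otimes q^*L(V)$;
\item[(T3)] $\gamma$ can be chosen to have the following \emph{Poincar\'e
property} at every $m\in M$. Trivialize $\G|_{T_m}$, $\hat\G|_{\hat T_m}$ and
$L(V)|_m$, so that $\gamma$ becomes a graded line bundle on $T_m\times\hat T_m$.
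Then the component of its Chern class in $H^1(T_m,\Z)\otimes H^1(\hat T_m,\Z)$ is
an isomorphism $H_1(T_m,\Z)\to H^1(\hat T_m,\Z)$.
\end{itemize}
\end{definition}

Other trivializations change the line bundle in (T3) by pullbacks from the two
factors, which leaves the component in question unchanged. It follows that the
definition depends only on the isomorphism classes of the gerbes.

\subsection{Proof of the existence criterion}\label{proof}

We need one lemma.

\begin{lemma}\label{average}
Let $U\subseteq M$ be open and $f:\pi^{-1}(U)\to\T$ continuous. There is a unique
continuous function $R(f):\pi^{-1}(U)\to\R$ such that, on every fiber, $R(f)$ has
mean zero and $f-R(f)\bmod\Z$ is affine. The slopes form a continuous section of
$\Lambda^*$ over $U$.
\end{lemma}

\begin{proof}
A continuous real function on $T_m$ which is affine modulo $\Z$ is constant,
because a non-zero character is not null-homotopic. This proves uniqueness.

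Existence is then a local question, so we work in an affine chart $U\times\T^n$
around a point $m_0$. Let $\lambda:\T^n\to\T$ be the character inducing the same
map on fundamental groups as $f(m_0,\cdot)$. Then $f(m_0,x)-\lambda(x)$ lifts to
$\R$. By compactness of $\T^n$ we can shrink $U$ so that $f(m,x)-f(m_0,x)$ never
equals $1/2$, and then it lifts too. Hence $f(m,x)-\lambda(x)$ has a continuous
real lift $u$. Take $R(f)(m,x)=u(m,x)-\int_{\T^n}u(m,x')\,dx'$. The slope is
$\lambda$ throughout the chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with sufficiency. Suppose that $\xi=\pi^*\xi_0$ and that $h$ is
represented by a cocycle $f_{ijk}:X_{ijk}\to\T$. After refining $\{U_i\}$, choose
sections $s_i:U_i\to X$.

\smallskip\noindent
\emph{Step 1: an affine cocycle.} By uniqueness, the operator $R$ of Lemma
\ref{average} is additive and commutes with restriction. So $R(f_{ijk})$ is a real
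cocycle, and it is a coboundary by (\ref{pou}). Therefore
$g_{ijk}=f_{ijk}-R(f_{ijk})$ also represents $h$. It is affine on each fiber, and
its slopes $\hat c_{ijk}$ form a cocycle with values in $\Lambda^*$.

\smallskip\noindent
\emph{Step 2: the dual bundle.} By (\ref{pou}) again, $\hat c=\delta a$ for
sections $a_{ij}$ of $V^*$, with $a_{ii}=0$. Modulo $\Lambda^*$ the cochain $a$ is
a cocycle. We may thus glue the bundles $(V^*/\Lambda^*)|_{U_i}$ by identifying
$v$ in the $i$-th with $v+a_{ij}$ in the $j$-th. The result is an affine torus
bundle $\hat\pi:\hat X\to M$ of rank $n$, with a quasi-cover
\[
Y=\coprod_iV^*|_{U_i}\longrightarrow\hat X.
\]
Points $y_0=(i,v_0)$ and $y_1=(j,v_1)$ of $Y$ over $m$ have the same image in
$\hat X$ exactly when
\[
\lambda(y_0,y_1)=v_0+a_{ij}(m)-v_1
\]
lies in $\Lambda^*_m$. This defines a continuous map
$\lambda:Y^{[2]}\to\Lambda^*$. If $y_2=(k,v_2)$ is a third point with the same
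image, the $v$'s cancel in $\delta\lambda$, leaving
\begin{equation}\label{slope}
\delta\lambda(y_0,y_1,y_2)=(\delta a)_{ijk}(m)=\hat c_{ijk}(m).
\end{equation}

\smallskip\noindent
\emph{Step 3: the dual gerbe.} Consider the quasi-cover $Z=X\times_MY$ of $C$, for
which $Z^{[d]}=X\times_MY^{[d]}$. On $Z$ we have the cochains
\[
g(x;y_0,y_1,y_2)=g_{ijk}(x),\qquad
\phi(x;y_0,y_1)=\langle\lambda(y_0,y_1),\,x-s_j(m)\rangle ,
\]
of which the first is a cocycle presenting $p^*\G(g)$, by (G2). Define a cocycle
\begin{equation}\label{key}
\hat g=g-\delta\phi .
\end{equation}
As a function of $x\in T_m$ it is affine with slope $\hat c-\delta\lambda$, which
is zero by (\ref{slope}). So $\hat g$ does not depend on $x$, and is a $2$-cocycle
on $Y$ (to see continuity, set $x=s_k(m)$). It defines a gerbe $\G(\hat g)$ on
$\hat X$. By (\ref{key}) and (G1), $\phi$ defines an isomorphism
\[
\gamma_0:p^*\G(g)\to\hat p^*\G(\hat g).
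\]

\smallskip\noindent
\emph{Step 4: the fibers.} Fix $m$ and one index $i$ with $m\in U_i$, and take
$s_i(m)$ as the origin of $T_m$. The single sheet $\{i\}\times V_m^*\subset Y$
covers $\hat T_m$, so by (G2) we may compute on this sheet. There we have
\[
g=g_{iii}=0,\qquad \phi(x;v_0,v_1)=\langle v_0-v_1,x\rangle,\qquad
\hat g=-\delta\phi=0 .
\]
Thus $\G(g)|_{T_m}$ and $\G(\hat g)|_{\hat T_m}$ are trivialized. By (G1),
$\gamma_0$ becomes the quotient of $T_m\times V_m^*\times\mathbb{C}$ by
\[
(x,v+\mu,z)\sim(x,v,e(\langle\mu,x\rangle)z),\qquad\mu\in\Lambda_m^*,
\]
which is the Poincar\'e line bundle. Explicitly, let $x_\alpha,v_\alpha$ be
coordinates for dual bases of $\Lambda_m,\Lambda_m^*$. Our line bundle is the
tensor product over $\alpha$ of the line bundles on the $2$-tori
$(x_\alpha,v_\alpha)$ with clutching functions $e(x_\alpha)$. These have degree
$\pm1$, so its Chern class is $\pm\sum_\alpha[dx_\alpha]\smallsmile[dv_\alpha]$.
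This class takes a basis of $H_1(T_m,\Z)$ to a basis of $H^1(\hat T_m,\Z)$.

\smallskip\noindent
\emph{Step 5: the grading.} Let $\mathcal{E}$ be a graded gerbe on $M$ with class
$(\xi_0,0)$. We may take $\G=\G(g)\otimes\pi^*\mathcal{E}$, since this has class
$(\xi,h)$. Graded gerbes are invertible, so there are a graded gerbe
$\mathcal{E}'$ on $M$ and an isomorphism
$\epsilon:\mathcal{E}\to\mathcal{E}'\otimes L(V)$. Then
\[
\hat\G=\G(\hat g)\otimes\hat\pi^*\mathcal{E}',\qquad
\gamma=\gamma_0\otimes q^*\epsilon
\]
satisfy (T2). Over each $m$ the new factors are pulled back from a point, so
Step 4 gives (T1) and (T3). Hence $(\hat X,\hat\G)$ is a T-dual of $(X,\G)$.

\medskip
We turn to necessity. Let $(\hat X,\hat\G)$ be a T-dual, and let $(\xi',h')$ be
the class of $\hat\G\otimes\hat\pi^*L(V)$. By (T2), $p^*\xi=\hat p^*\xi'$ and
$p^*h=\hat p^*h'$. Choose ungraded gerbes $\mathcal{H},\mathcal{H}'$ with classes
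$h,h'$ and an isomorphism $\eta:p^*\mathcal{H}\to\hat p^*\mathcal{H}'$. Both
gerbes are trivial on fibers by (T1).

Take a locally finite open cover $\{U_i\}$ of $M$ with sections
$\hat s_i:U_i\to\hat X$, fine enough that $\hat s_i^*\xi'$ and
$\hat s_i^*\mathcal{H}'$ are trivial. Pulling back along the map $X_i\to C$,
$x\mapsto(x,\hat s_i(\pi(x)))$, gives
\[
\xi|_{X_i}=\pi^*\hat s_i^*\xi'=0,\qquad
\mathcal{H}|_{X_i}\simeq\pi^*\hat s_i^*\mathcal{H}'.
\]
By the first relation, the double cover classified by $\xi$ has transition
functions $X_{ij}\to\Z_2$. These are constant on the connected fibers of $\pi$, so
$\xi$ is a pullback from $M$.

By the second, a trivialization of $\hat s_i^*\mathcal{H}'$ induces a
trivialization $\tau_i$ of $\mathcal{H}|_{X_i}$. Let $L_{ij}\to X_{ij}$ be the
line bundles of (G3). Fix $m\in U_{ij}$ and trivialize $\mathcal{H}|_{T_m}$ and
$\mathcal{H}'|_{\hat T_m}$. Then $\eta$ becomes a line bundle $P$ on
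$T_m\times\hat T_m$, and $\tau_i|_{T_m}$ becomes a line bundle isomorphic to
$P|_{T_m\times\{\hat s_i(m)\}}$. As $\hat T_m$ is path connected, its isomorphism
class does not depend on $i$. So $L_{ij}|_{T_m}$ is trivial. A nowhere zero section
over the compact set $T_m$ extends to one near $T_m$, so $L_{ij}$ is trivial on
$\pi^{-1}(W)$ for some neighborhood $W$ of $m$.

It remains to refine the cover. Choose an open cover $\{U_i'\}$ with
$\overline{U_i'}\subseteq U_i$. By local finiteness, for each $m$ we can choose an
index $i(m)$ and an open set $W_m$ with $m\in W_m\subseteq U'_{i(m)}$ such that,
for all $j$:
\begin{itemize}
\item if $m\notin U_j$, then $W_m\cap U_j'=\emptyset$;
\item if $m\in U_j$, then $W_m\subseteq U_j$ and $L_{i(m)j}$ is trivial on
$\pi^{-1}(W_m)$.
\end{itemize}
If $W_m$ meets $W_{m'}$, the first condition forces $m\in U_{i(m')}$, and the
second shows that $L_{i(m)i(m')}$ is trivial on $\pi^{-1}(W_m\cap W_{m'})$. Now
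apply (G3) to the trivializations $\tau_{i(m)}$ on the sets $\pi^{-1}(W_m)$. It
represents $h$ by a cocycle on a cover pulled back from $M$, so $h$ is in the
image of $H^2(M,\pi_*\CU)$.
\end{proof}

\begin{remark}
Evaluating (\ref{key}) at $x=s_k(m)$ gives the dual gerbe in closed form:
\[
\hat g(y_0,y_1,y_2)=g_{ijk}(s_k(m))
-\big\langle v_0+a_{ij}(m)-v_1,\;s_k(m)-s_j(m)\big\rangle .
\]
The usual exchange of bundle and flux is visible here. The slope of $g$ determines
the transition functions of $\hat X$, and the transition functions $s_k-s_j$ of
$X$ enter $\hat g$.
\end{remark}

\end{document}
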